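\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\title{\sc Pure Markov Equilibria\\ of Discounted Bandit Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that discounted continuous-time games of strategic experimentation have Markov perfect equilibria in pure strategies, in which no player ever randomizes or divides her time between the arms.
There can be any number of players, with different discount rates, safe payoffs and preferences over the unknown state.
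The risky arm produces a Brownian motion with drift plus compound Poisson jumps, which may be good or bad news.
The prior is any distribution on a compact set of states, provided that distinct states differ in their drift or their jump rate.
This proviso can be dropped if strategies may depend on cumulative experimentation as well as on the belief.
In the two-state Brownian game with $N$ players, there is a pure equilibrium with at most $2N^2$ switching beliefs.

\medskip\noindent
{\em JEL} {\sc Classification Numbers:} C73, D83.
\end{abstract}

\section{Introduction}

We study the existence of equilibrium in the basic model of strategic experimentation.
Several impatient players choose continually between a safe arm and a risky arm of common, unknown quality, and all of them see every action and every outcome.
Since Bolton and Harris (1999), the usual way to obtain a Markov perfect equilibrium has been to let the players divide their time between the arms, as the symmetric equilibrium requires.
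Does the game have a Markov perfect equilibrium when each player must use one arm at a time?
Keller, Rady and Cripps (2005) show that it does when there are two states and a single success is conclusive.
To our knowledge the question has remained open in general, and even in the original Brownian game of Bolton and Harris.

We give an affirmative answer for a class of games that is general in three respects.
First, there may be any number of players, and they may differ in their discount rates, their safe payoffs and their valuations of the states.
Second, the state is drawn from an arbitrary distribution on a compact set, so the belief may be infinite-dimensional.
Third, learning may combine a Brownian component with jumps, some of them good news and others bad.
The one substantive restriction on the states is that any two differ in the drift or in the arrival rate of jumps.
The equilibria are exact, and they use neither a correlation device nor a background signal.

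Our starting point is the idea behind Keller and Rady (2020), who extend the undiscounted analysis of Bolton and Harris (2000).
Whatever the prior and the payoff process, the generator of beliefs is proportional to the total intensity of experimentation.
Dividing the Hamilton-Jacobi-Bellman (HJB) equation by that intensity separates the dynamics from a static game, in which a player experiments if her `incentive to experiment' exceeds the others' total intensity.
Without discounting, the value function drops out of the static game.
With discounting it does not, as Keller and Rady point out.
But only its \emph{level} remains, and none of its derivatives.
The equilibrium conditions thus form a system of equations driven by one uncontrolled Markov process.
We show that pure equilibria of the static game can be selected so as to make this system monotone.

The selection is discontinuous, and this is the main difficulty.
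A player whose continuation value rises must at some point relieve another player of the task of experimenting, which pushes her value down again.
Values can therefore stick to the surface on which two players exchange roles, and there the two would have to share the task.
This is a sliding motion in the sense of Filippov (1988).
We exploit the fact that incentives leave some freedom in placing the surface, and make it so irregular that no continuation value can follow it.
The freedom disappears where incentives to experiment are integers.
There we decide the number of experimenters by a lexicographic rule that consults first the level of a player's value and then its drift.

The literature on strategic bandits is surveyed by H\"{o}rner and Skrzypacz (2017).
Its results on asymmetric Markov equilibria with discounting rest on constructions along a one-dimensional belief.
For inconclusive good news, Keller and Rady (2010) construct asymmetric equilibria that still involve interior allocations, and pure equilibria for two players under restrictions on the parameters.
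Keller and Rady (2015) construct a class of asymmetric equilibria for bad news, and Li (2023) does so for a related game of exploration.
Das, Klein and Schmid (2020) solve the conclusive-news game for two players who learn at different speeds, a form of heterogeneity that we do not cover.
H\"{o}rner, Klein and Rady (2022) consider binary actions with Brownian and Poisson learning about two states, but their equilibria are non-Markovian and belong to a discretized game.
Bolton and Harris (2000) describe all Markov equilibria, pure ones included, of the two-state Brownian game without discounting.
Keller and Rady (2020) admit finitely many states and L\'{e}vy payoffs, but treat only the symmetric equilibrium of identical players who do not discount.

Existence cannot simply be imported from the theory of discounted stochastic games, where stationary equilibria may fail to exist even in mixed strategies (Levy and McLennan, 2015).
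In differential games with bang-bang best responses, Hamad\`{e}ne and Mu (2014) obtain the actions on the indifference set as weak limits, which need not be extreme.
Escauriaza, Schwarz and Xing (2022) solve a discontinuous equilibrium system by proving, through unique continuation, that its discontinuities are met only on a null set.
We share that aim but reach it by choosing the discontinuities.
Several of our tools are standard: monotone iteration for quasi-monotone systems (see Klimsiak, 2019), penalization of an obstacle (El Karoui et al., 1997), and the transfinite version of Tarski's (1955) argument.
The irregular function is a Weierstrass series, used in the spirit of the nowhere approximately differentiable functions of Jarn\'{\i}k (1934).

Section \ref{sec:game} describes the game, and Section \ref{sec:gen} collects the properties of beliefs that we need.
Section \ref{sec:eq} contains the existence result.
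Section \ref{sec:var} gives two variations, and Section \ref{sec:concl} concludes.
The lemmas are stated and proved in the appendix.

\section{The Bandit Game}\label{sec:game}

There are $N\ge1$ players, each with a safe and a risky arm.
The state $\theta$ lies in a compact metric space $\Theta$.
Beliefs lie in the set $\Delta$ of probability measures on $\Theta$, endowed with the weak topology.
A belief is \emph{degenerate} if it is a point mass.

When it has been used for $t$ units of time, player $n$'s risky arm has produced the output
$$X^n_t=\rho_\theta\,t+\sigma Z^n_t+Y^n_t .$$
Here $\sigma>0$, $Z^n$ is a standard Wiener process, and $Y^n$ is a compound Poisson process with L\'{e}vy measure $\nu_\theta(dh)=\varphi(\theta,h)\,\nu(dh)$.
All these processes are independent given $\theta$.
The drift $\rho_\theta$ is continuous in $\theta$, the measure $\nu$ on $\R\setminus\{0\}$ has finite mass $\bar\lambda$, and $\varphi\ge0$ is bounded, Borel, and continuous in $\theta$.\footnote{If $\Theta$ is finite, this allows arbitrary drifts and arbitrary finite L\'{e}vy measures. Pure Poisson learning is the case of constant $\rho_\theta$.}
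We write $\lambda_\theta$ for the total mass of $\nu_\theta$.
Except in Section \ref{sec:clock}, we assume that
\begin{equation}\label{eq:id}
\theta\mapsto(\rho_\theta,\lambda_\theta)\quad\text{is one-to-one.}
\end{equation}
This holds in the standard Brownian, exponential, Poisson and breakdown models.
It also holds for generic parameters when $\Theta$ is finite.

Player $n$ discounts at the rate $r_n>0$.
Her flow payoff from the safe arm is $s_n$.
Her expected flow payoff from the risky arm is a continuous function $\mu_n(\theta)$, for example the mean output $\rho_\theta+\int h\,\nu_\theta(dh)$.
Actions and outputs are public and are the only source of information.
Put
$$g_n(\pi)=\int\mu_n\,d\pi-s_n,\qquad M=\max_{n,\pi}|g_n(\pi)| .$$

The likelihood of the players' observations depends only on their pooled output.
This is a copy $X$ of $X^n$, run at a speed equal to the total intensity of experimentation.
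We therefore formulate the game in \emph{operational time} $t$, the cumulative amount of experimentation.
Let $p_t$ be the posterior after observing $X$ on $[0,t]$, and let $\Prob_\pi$ be the probability measure that corresponds to the prior $\pi$.
We use the usual augmentation $(\mathcal F_t)$ of the filtration of $X$.
The players have no influence on the law of $p$; they determine how fast it unfolds and who pays for it.

A \emph{play} consists of a stopping time $\tau\le\infty$ and progressively measurable intensities $k_{n,t}\in[0,1]$ such that $K_t=\sum_nk_{n,t}>0$ for almost every $t<\tau$.
Operational time $t\le\tau$ is reached at calendar time $T_t=\int_0^tdu/K_u$, and from $\tau$ on everybody uses the safe arm.
Player $n$'s average discounted payoff is $s_n$ plus the \emph{surplus}
\begin{equation}\label{eq:surplus}
\E_\pi\left[\int_0^\tau r_n\,e^{-r_nT_t}\,\frac{k_{n,t}}{K_t}\,g_n(p_t)\,dt\right].
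\end{equation}
Since $T_t\ge t/N$, the integrand is at most $r_nMe^{-r_nt/N}$ in absolute value.

A Borel set $H\subseteq\Delta$ is \emph{absorbing} if, from every prior in $H$, the process $p$ almost surely never leaves $H$.
A \emph{Markov strategy} is a function $\kappa_n:\Delta\to[0,1]$ such that each belief belongs to an absorbing set on which $\kappa_n$ is Borel.
The strategy is \emph{pure} if it takes values in $\{0,1\}$.
A profile of Markov strategies induces the play with $k_{n,t}=\kappa_n(p_t)$ and $\tau=\inf\{t\ge0:\sum_n\kappa_n(p_t)=0\}$.
For a pure profile we have $1\le K_t\le N$ before $\tau$, so the passage to calendar time needs no continuity of strategies.

A profile is a \emph{Markov perfect equilibrium (MPE)} if, for every prior and every player $n$, the induced play gives her at least as much as any play in which $k_{m,t}=\kappa_m(p_t)$ for all $m\ne n$.
The deviations considered include all Markov strategies.
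They also include history-dependent and interior intensities, so a pure MPE is an equilibrium whether or not the players are able to divide their time.

\section{Beliefs and Their Generator}\label{sec:gen}

Let $X^c$ be $X$ minus its jumps.
Relative to the law with drift $0$ and L\'{e}vy measure $\nu$, the likelihood of state $\theta$ is
\begin{equation}\label{eq:lik}
\Lambda_t(\theta)=\exp\left(\frac{\rho_\theta X^c_t}{\sigma^2}-\frac{\rho_\theta^2\,t}{2\sigma^2}+(\bar\lambda-\lambda_\theta)\,t\right)\prod_{u\le t:\,X_u\ne X_{u-}}\varphi(\theta,X_u-X_{u-}),
\end{equation}
and $p_t=\Lambda_t\pi/\pi(\Lambda_t)$, where $\pi(\Lambda_t)=\int\Lambda_t\,d\pi$.
Thus $p$ is a Markov process with right-continuous paths, and each $g_n(p_t)$ is a martingale.
Its semigroup $P_tf(\pi)$ is the expectation of $\pi(\Lambda_t)f(\Lambda_t\pi/\pi(\Lambda_t))$ under the reference law.
By dominated convergence $P_t$ preserves continuity, so $p$ is a Feller process.
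Let $U_\alpha=\int_0^\infty e^{-\alpha t}P_t\,dt$ be its resolvent.

Let $\Q_\pi=\Prob_\pi\otimes e^{-t}dt$.
A property of beliefs holds \emph{almost everywhere (a.e.)} on an absorbing set $H$ if, for each $\pi\in H$, it holds at $p_t(\omega)$ for $\Q_\pi$-almost all $(\omega,t)$.
A Borel set $C$ is \emph{negligible} if $U_1\mathbf 1_C\equiv0$.

We use two standard facts; see Blumenthal and Getoor (1968, Chapters I and II).
First, for bounded Borel functions $v$ and $\beta$, the identity $v=U_\alpha(\alpha v-\beta)$ holds for one $\alpha>0$, or equivalently for all $\alpha>0$, if and only if $v(p_t)-\int_0^t\beta(p_u)\,du$ is a martingale from every prior.
Second, let $f$ be a bounded increasing limit of functions $U_1f_i$ with $f_i\ge0$ Borel.
Then $f$ is 1-excessive, and $e^{-t}f(p_t)$ is a supermartingale with right-continuous paths.
In particular, $\{U_1\mathbf 1_C=0\}$ is absorbing for every Borel set $C$.

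For a bounded Borel function $v$, we define the generator at every belief by
$$\G v(\pi)=\limsup_{i\to\infty}\ i\,[P_{1/i}v(\pi)-v(\pi)],$$
where $i$ runs through the integers. It obeys the maximum principle
\begin{equation}\label{eq:mp}
v\le v'\ \text{ and }\ v(\pi)=v'(\pi)\quad\Longrightarrow\quad\G v(\pi)\le\G v'(\pi).
\end{equation}
Suppose that $v(p_t)-\int_0^t\beta_u\,du$ is a $\Prob_\pi$-martingale for a bounded progressive process $\beta$.
Then $i[P_{1/i}v-v](p_t)=\E_\pi[\,i\int_t^{t+1/i}\beta_u\,du\mid\mathcal F_t]$.
Lebesgue's differentiation theorem and bounded convergence give
\begin{equation}\label{eq:diff}
\G v(p_t)=\beta_t\qquad\Q_\pi\text{-almost everywhere.}
\end{equation}

Finally, $\D$ denotes the set of bounded Borel functions $v$ such that $\G v$ is bounded and $v(p_t)-\int_0^t\G v(p_u)\,du$ is a right-continuous martingale from every prior.
It contains each $g_n$.

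\section{Markov Perfect Equilibrium in Pure Strategies}\label{sec:eq}

At a belief where $q$ opponents experiment, the HJB equation for player $n$'s surplus $v_n$ reads
\begin{equation}\label{eq:hjb}
r_nv_n=\max_{k\in[0,1]}\left\{r_n\,k\,g_n+(q+k)\,\G v_n\right\}.
\end{equation}
As in Bolton and Harris (2000) and Keller and Rady (2020), we divide by $q+k$.
Where $v_n>0$ and $v_n\ge g_n$, the result is $\G v_n=r_nB_q(v_n,g_n)$ with
$$B_0(v,g)=(v-g)^+,\qquad B_q(v,g)=\min\left\{\frac{v^+}{q},\ \frac{(v-g)^+}{q+1}\right\}\quad(q\ge1).$$
These functions are continuous on $\R^2$ and non-increasing in $q$.
For $v\ge g^+$,
\begin{equation}\label{eq:sign}
B_q(v,g)+g=\begin{cases}(v+qg)/(q+1)&\text{if }v+qg\ge0,\\ (v+qg)/q&\text{if }v+qg<0.\end{cases}
\end{equation}
Define the \emph{incentive to experiment} as the ratio of surplus to opportunity cost,
$$I_n=v_n^+/g_n^-,$$
with $0/0=0$ and $x/0=\infty$ for $x>0$.
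When $v_n\ge g_n^+$, we have $I_n>q$ if and only if $v_n+qg_n>0$.
The coefficient of $k$ in \eqref{eq:hjb} is $\G v_n+r_ng_n$.
By \eqref{eq:sign}, the player thus strictly prefers the risky arm exactly when $I_n>q$, which is the best-response rule familiar from two-state models.

Consequently, a group of $K$ experimenters is stable if its members have $I_n\ge K-1$ and everybody else has $I_n\le K$.
One stable group consists of the players with the $K$ highest incentives, where
\begin{equation}\label{eq:K}
K=\max\big\{k\in\{0,\ldots,N\}:\ \text{at least $k$ players have }I_n>k-1\big\}.
\end{equation}
When one player's surplus rises, none of the others sees fewer of her opponents experiment.
This is the monotonicity on which the construction rests.

Players whose incentives lie strictly between $K-1$ and $K$ are content with either role, so we may rank them as we please.
Let
$$\psi(z)=\sum_{j=1}^\infty a_j\cos(z/a_j^4),\qquad a_j=1/j!\,.$$
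Put $z(\pi)=\int\rho_\theta\,\pi(d\theta)$ if $\Var_\pi(\rho)>0$, and $z(\pi)=\int\lambda_\theta\,\pi(d\theta)$ otherwise.
Fix $\eta\in\,]0,1]$ and set $\xi(\pi)=\eta\,\psi(z(\pi))/(2N)$, so that $N|\xi|<\eta$.
With $d(y)$ denoting the distance from $y$ to the nearest integer, player $n$'s \emph{score} is
\begin{equation}\label{eq:score}
R_n=I_n+n\,\xi\,d(I_n),
\end{equation}
and $R_n=\infty$ if $I_n=\infty$.
The map from $I_n$ to $R_n$ is continuous and strictly increasing, and it fixes the integers.
Ranking by scores therefore still produces a stable group.
Its advantage is that a tie at a finite non-integer score would force the surpluses to reproduce the oscillations of $\psi$.

We proceed in two stages.
In the first, we fix a Borel function $K:\Delta\to\{1,\ldots,N\}$ that prescribes the number of experimenters for as long as experimentation lasts.
Lemma \ref{lem:V} constructs surpluses $V[K]\in\D^N$ by assigning the task to the top scorers, with the option of stopping.
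In the second stage, we make $K$ consistent with incentives.
Given $V\in\D^N$, call player $n$ \emph{eager at level $q$} at a belief if, at that belief,
$$V_n+qg_n>0,\qquad\text{or}\qquad V_n+qg_n=0\ \text{ and }\ \G V_n+r_ng_n>0 .$$
Let $\Phi(V)$ be, at each belief, the largest $k\in\{1,\ldots,N\}$ such that $k=1$ or at least $k$ players are eager at level $k-1$.
The function $\Phi(V)$ is Borel, and by \eqref{eq:mp} it is non-decreasing in $V$.

\begin{prop}\label{prop:main}
The game has a Markov perfect equilibrium in pure strategies.
With incentives computed from the equilibrium surpluses, the following holds from every prior, almost surely, at almost all operational times.
The number $K$ of experimenters is given by \eqref{eq:K}, each experimenter has $I_n>K-1$, each other player has $I_n\le K$, and no other player has a higher score than an experimenter.
\end{prop}

\begin{proof}
Lemma \ref{lem:fix} provides a function $V^*:\Delta\to\R_+^N$ with the following property.
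Every belief lies in an absorbing set $H$ on which $V^*=V[K]$ and $K=\Phi(V[K])$ for some Borel $K$.
In particular, $\G V^*_n$ is well defined everywhere and equals $\G V_n[K]$ on $H$.

Where $V^*=0$, let all players use the safe arm.
Elsewhere, let exactly those players with $\G V_n^*+r_ng_n>0$ use the risky arm; if there is no such player, let player 1 use it.
These are pure Markov strategies.
By Lemma \ref{lem:pure}, almost everywhere on each such $H$ they have the stated structure and satisfy the conditions of Lemma \ref{lem:ver}.
That lemma shows that they yield the surpluses $V^*$ and that no player gains by deviating from any prior in $H$.
The sets $H$ cover $\Delta$.
\end{proof}

Although the players act differently, identical players can be given almost the same payoff.

\begin{cor}
If $r_n$, $s_n$ and $\mu_n$ do not depend on $n$, then any two players' payoffs in this equilibrium differ by at most $\eta M$ at every belief.
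\end{cor}

\begin{proof}
Write $r$ and $g$ for the common $r_n$ and $g_n$, and let $y=V_n^*-V_m^*$.
Consider a belief outside the null sets at which $y>\eta M$.
If $g<0$, then $I_n-I_m>\eta$, so $R_n>R_m$ and $\kappa_n\ge\kappa_m$.
If $g>0$, both incentives are infinite and both players experiment.
Hence $(\kappa_n-\kappa_m)g\le0$ in all cases, and \eqref{eq:cond} below gives $\G V_n^*-\G V_m^*\ge ry/N$.
So $e^{-rt/N}y(p_t)$ is a submartingale until $y(p_t)\le\eta M$ for the first time.
As $y$ is bounded, optional stopping yields $y\le\eta M$.
\end{proof}

\section{Finite Switching and an Enlarged State}\label{sec:var}

The strategies of Proposition \ref{prop:main} may change roles infinitely often, and the result relies on assumption \eqref{eq:id}.
This section shows how to avoid the first feature in the game of Bolton and Harris (1999), and the second by adding a state variable.

\subsection{Brownian Payoffs, Two States}

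Let $\Theta=\{0,1\}$, $\nu=0$ and $\rho_0\neq\rho_1$, and identify a belief with the probability of state 1.
The players may still be heterogeneous.
Here a fixed order of priority does the job.

\begin{prop}\label{prop:BH}
There is a pure MPE in which the action profile changes at no more than $2N^2$ beliefs in $]0,1[$.
At every belief, the number $K$ of experimenters is given by \eqref{eq:K}.
All players with $I_n>K$ experiment, and the remaining places go to the lowest-numbered players with $K-1<I_n\le K$.
\end{prop}

\begin{proof}
Replace \eqref{eq:score} by $R_n=\lceil I_n\rceil-n/(N+1)$ for $0<I_n<\infty$, and $R_n=I_n$ otherwise.
It is still true that $R_n>q$ if and only if $I_n>q$, for integers $q\ge0$.
Lemmas \ref{lem:V} and \ref{lem:fix} need only that scores be Borel and non-decreasing in own surplus, so they continue to hold.
An absorbing set that contains $\frac12$ contains all of $]0,1[$.
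On this interval, therefore, $V^*$ coincides with a single $V=V[K]$ for which $K=\Phi(V)$.

On $]0,1[$ the belief is a non-degenerate diffusion, and `almost everywhere' has its Lebesgue meaning.
Since $V_n=U_1(V_n-\G V_n)$, the Green-function representation of the resolvent (It\^{o} and McKean, 1965, Chapter 4) shows that $V_n$ has a locally absolutely continuous derivative, with
$$\G V_n=\frac{(\rho_1-\rho_0)^2}{2\sigma^2}\,\pi^2(1-\pi)^2\,V_n''\quad\text{a.e.}$$
By \eqref{eq:drift}, $V_n$ is convex.
It is strictly convex on each component of the open set $\{0<I_n<\infty\}$, because $\G V_n\ge r_nB_N(V_n,g_n)>0$ a.e.\ on that set.
So $I_n$ is a positive integer at only countably many beliefs.
Away from these, the score of a player with $V_n>0$ is locally constant in her surplus, and two such players tie only at an infinite score.
Moreover, $V_n''=0$ a.e.\ on $\{V_n=0\}$.

This establishes properties (a)--(c) in the proof of Lemma \ref{lem:pure}, and the rest of that proof applies unchanged.
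The rule in the proposition thus agrees a.e.\ on $]0,1[$ with the set $W$ of that lemma, and it selects nobody exactly where $V=0$.
At the beliefs 0 and 1 we have $V_n=g_n^+$, and the rule selects the players with $g_n>0$.
By Lemma \ref{lem:ver}, it defines an MPE.

The rule depends only on which of the $N^2$ inequalities $V_n+qg_n>0$ hold, for $1\le n\le N$ and $0\le q\le N-1$.
By convexity, the set on which any one of them fails is an interval, which has at most two endpoints.
\end{proof}

\subsection{Cumulative Experimentation as a State Variable}\label{sec:clock}

If \eqref{eq:id} fails, a non-degenerate belief may stand still between jumps.
Cumulative experimentation, which is publicly known, never does.

\begin{prop}
Without assumption \eqref{eq:id}, the game has a pure MPE whose state variable is the pair consisting of the belief and the cumulative amount of experimentation.
\end{prop}

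\begin{proof}
Replace $p_t$ by the Feller process $(p_t,x+t)$ on $\Delta\times[0,\infty[$, and put $z(\pi,x)=x$.
Assumption \eqref{eq:id} enters only through the convergence \eqref{eq:lim} in the proof of Lemma \ref{lem:rough}.
This now holds at every state, with $\delta_i=a_i^4$ and $\zeta=\Upsilon$.
All other arguments are unchanged.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Neither divisible actions nor identical players nor a binary state are needed for a discounted bandit game to have a Markov perfect equilibrium.
Discounting rules out the closed form of Keller and Rady (2020), but their separation of incentives from dynamics still delivers a monotone system.
The number of experimenters in equilibrium then follows the counting rule \eqref{eq:K}, whatever the process of learning.

Some questions remain.
Our monotonicity argument needs every player's arm to be equally informative, and it does not extend as it stands to unequal learning speeds.
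We do not know whether finitely many role changes suffice in all two-state games with jumps.
Nor do we know whether a pure equilibrium in the belief alone can fail to exist when \eqref{eq:id} is violated.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsubsection*{Verification of Best Responses}

\begin{lemma}\label{lem:ver}
Let $H$ be absorbing and $V\in\D^N$ non-negative.
Let $\kappa$ be a pure profile that is Borel on $H$, and suppose that on $H$ the sum $K=\sum_n\kappa_n$ vanishes exactly where $V=0$.
Suppose also that a.e.\ on $H$, for all $n$,
\begin{equation}\label{eq:cond}
K\,\G V_n=r_n(V_n-\kappa_ng_n),\qquad(2\kappa_n-1)(\G V_n+r_ng_n)\ge0 .
\end{equation}
Then, from each prior $\pi\in H$, the profile gives player $n$ the surplus $V_n(\pi)$, and no play in which her opponents follow $\kappa$ gives her more.
\end{lemma}

\begin{proof}
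Conditions \eqref{eq:cond} say that $V_n$ solves \eqref{eq:hjb} with $q=K-\kappa_n$ and that $\kappa_n$ attains the maximum.
In any play in which the opponents follow $\kappa$, therefore, for almost all $t<\tau$,
$$\G V_n(p_t)-\frac{r_nV_n(p_t)}{K_t}\le-\frac{r_nk_{n,t}\,g_n(p_t)}{K_t},$$
with equality if $k_{n,t}=\kappa_n(p_t)$.
Let $\tau_i=\tau\wedge i\wedge\inf\{t\le\tau:T_t\ge i\}$.
On $[0,\tau_i]$ the process $T$ is absolutely continuous and at most $i$.
Integration by parts and optional stopping give
$$V_n(\pi)\ge\E_\pi\left[\int_0^{\tau_i}r_ne^{-r_nT_t}\frac{k_{n,t}}{K_t}\,g_n(p_t)\,dt+e^{-r_nT_{\tau_i}}V_n(p_{\tau_i})\right].$$
The last term is non-negative, and $T_t=\infty$ for $\lim_i\tau_i<t<\tau$.
By dominated convergence, the surplus \eqref{eq:surplus} is at most $V_n(\pi)$.

In the induced play the display holds with equality, and $\tau_i=\tau\wedge i$.
Right-continuity of $V(p_t)$ implies $V(p_\tau)=0$ when $\tau<\infty$.
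So the last term is at most $e^{-r_ni/N}\sup V_n$, which tends to zero.
\end{proof}

\subsubsection*{Irregularity of the Ranking}

\begin{lemma}\label{lem:rough}
Let $v=(v_1,\ldots,v_\ell)\in\D^\ell$, and let $F$ be a locally Lipschitz function on an open set $O\subseteq\R^\ell$.
Then the set of non-degenerate beliefs $\pi$ with $v(\pi)\in O$ and $\xi(\pi)=F(v(\pi))$ is negligible.
\end{lemma}

\begin{proof}
A non-degenerate belief is of \emph{type 1} if $\Var_\pi(\rho)>0$, and of \emph{type 2} otherwise.
For type 2, assumption \eqref{eq:id} implies $\Var_\pi(\lambda)>0$.
By countable additivity, it suffices to consider the part $C$ of the set in question on which the type is fixed and $v$ lies in a fixed compact subset of $O$.
On that subset $F$ is Lipschitz.
Put $\delta_i=a_i^8$ for type 1 and $\delta_i=a_i^4$ for type 2.
Let $\Upsilon$ be uniform on $[0,1]$ and independent of everything else.

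We first show that, for each $\pi\in C$,
\begin{equation}\label{eq:big}
\Prob_\pi\big[\,|\xi(p_{\Upsilon\delta_i})-\xi(\pi)|>\delta_i^{1/3}\,\big]\to1 .
\end{equation}
With probability tending to 1, there is no jump before $\delta_i$.
Until the first jump, $p_t$ is equivalent to $\pi$ and hence of the same type, and by \eqref{eq:lik}, $z(p_t)$ is a smooth function of $(t,X^c_t)$.
For type 1, its derivative in $X^c_t$ at the origin is $\Var_\pi(\rho)/\sigma^2$.
For type 2, it depends on $t$ alone, with derivative $-\Var_\pi(\lambda)$ at zero.
Hence
\begin{equation}\label{eq:lim}
[z(p_{\Upsilon\delta_i})-z(\pi)]/a_i^4\ \to\ \zeta\quad\text{in law, where $\zeta$ has no atoms.}
\end{equation}
Indeed, $\zeta$ is $\sigma^{-1}\Var_\pi(\rho)\sqrt\Upsilon$ times an independent standard normal variable for type 1, and $\zeta=-\Var_\pi(\lambda)\Upsilon$ for type 2.

Since $a_i^4\sum_{j<i}a_j^{-3}\le a_i/i^2$ and $\sum_{j>i}a_j\le a_i/i$, we have, for all real $z$ and $x$,
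$$\left|\frac{\psi(z+a_i^4x)-\psi(z)}{a_i}-\big[\cos(z/a_i^4+x)-\cos(z/a_i^4)\big]\right|\le\frac{|x|+2}{i}.$$
Every subsequence has a further subsequence along which $z(\pi)/a_i^4$ converges, modulo the period of the cosine, to some $\vartheta$.
Along it, $[\xi(p_{\Upsilon\delta_i})-\xi(\pi)]/a_i$ converges in law to a positive multiple of $\cos(\vartheta+\zeta)-\cos\vartheta$, which is almost surely non-zero.
As $\delta_i^{1/3}/a_i\to0$, this proves \eqref{eq:big}.

Now fix any prior and any $\bar t<\infty$, and let $\Q$ be the product of the law of $p$ and Lebesgue measure on $[0,\bar t]$.
Continuity of translations in $L^1$, applied path by path, gives $\Q[p_t\in C,\ p_{t+\delta}\notin C]\to0$ as $\delta\to0$.
For the martingale $L_t=v_j(p_t)-\int_0^t\G v_j(p_u)\,du$ and $\delta\le1$,
$$\int_0^{\bar t}\E\big[(L_{t+\delta}-L_t)^2\big]dt=\int_0^{\bar t}\big(\E[L_{t+\delta}^2]-\E[L_t^2]\big)dt\le\delta\,\E[L_{\bar t+1}^2].$$
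As each $\G v_j$ is bounded, $\int|v(p_{t+\delta})-v(p_t)|^2\,d\Q=O(\delta)$.
On $C$ we have $\xi=F(v)$, so Chebyshev's inequality yields
$$\Q\big[\,p_t\in C,\ |\xi(p_{t+\delta})-\xi(p_t)|>\delta^{1/3}\,\big]\to0\qquad\text{as }\delta\to0 .$$
Take $\delta=\Upsilon\delta_i$ and average over $\Upsilon$.
The result still tends to 0.
By the Markov property and \eqref{eq:big}, however, it tends to $\Q[p_t\in C]$.
So $C$ is negligible.
\end{proof}

\subsubsection*{Surpluses for a Given Number of Experimenters}

Fix a Borel function $K:\Delta\to\{1,\ldots,N\}$.
For $v\in\R^N$, write $R_n(\pi,v_n)$ for player $n$'s score, and define
$$A_n(\pi)=\big\{v\in\R^N:\ \text{fewer than $K(\pi)$ players $m$ have }R_m(\pi,v_m)>R_n(\pi,v_n)\big\}.$$
This set contains 0, and it is preserved when $v_n$ is raised or other coordinates are lowered.
For $\eps\in\{1,\frac12,\frac13,\ldots\}$, let
$$w_n^\eps(\pi,v)=\big(1-\mathrm{dist}(v,A_n(\pi))/\eps\big)^+ .$$
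This function is Lipschitz in $v$.
By the invariance just noted, it is non-decreasing in $v_n$ and non-increasing in the other coordinates.
The same invariance makes the rational points of $A_n(\pi)$ dense in it, so $w_n^\eps$ is Borel.

Put $B^\eps_q=B_q$ for $q\ge1$, and $B_0^\eps(v,g)=\min\{1,(1+v/\eps)^+\}\,B_0(v,g)$.
Then $B_0\ge B_0^\eps\ge B_1$, because $B_0^\eps=B_0$ for $v\ge0$ and $B_1=0$ for $v\le0$.
Omitting the argument $\pi$ on the right, define
$$\beta_n^\eps(\pi,v)=r_n\big[(1-w_n^\eps(v))\,B_K(v_n,g_n)+w_n^\eps(v)\,B^\eps_{K-1}(v_n,g_n)\big].$$
On $[-1,M]^N$, this function has four properties.
\begin{itemize}
\item It lies in $[0,2r_nM]$, and it vanishes when $v_n=\underline v^\eps_n:=\max\{g_n,-\eps\}$.
\item It is Lipschitz in $v$, uniformly in $\pi$ and $K$, and non-increasing in $v_m$ for $m\ne n$.
\item It does not increase when $\eps$ falls, because neither $w_n^\eps$ nor $B_0^\eps$ does.
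\item It does not increase when $K$ rises, because it lies between $r_nB_K$ and $r_nB_{K-1}$.
\end{itemize}

Choose $\alpha>0$, depending on $\eps$ but not on $K$, above the Lipschitz constants.
On Borel functions $v:\Delta\to\R^N$ with $\underline v^\eps_n\le v_n\le M$, the operator
$$(\Gamma v)_n=U_\alpha\big(\alpha v_n-\beta_n^\eps(\cdot,v)\big)$$
is then monotone.
We have $\Gamma M\le M$.
Also $\Gamma\underline v^\eps=\alpha U_\alpha\underline v^\eps\ge\underline v^\eps$, since $\underline v_n^\eps(p_t)$ is a submartingale.
The iterates $\Gamma^i\underline v^\eps$ therefore increase to a Borel function $V^\eps=V^\eps[K]$.
By bounded convergence, it is a fixed point of $\Gamma$.

\begin{lemma}\label{lem:V}
As $\eps\downarrow0$, $V^\eps[K]$ increases to a function $V=V[K]\in\D^N$ with $g_n^+\le V_n\le M$, and $V_n=g_n^+$ at degenerate beliefs. Moreover:
\begin{itemize}
\item[(i)] If $K\le K'$, then $V[K]\le V[K']$.
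\item[(ii)] If $K=K'$ a.e.\ on an absorbing set $H$, then $V[K]=V[K']$ everywhere on $H$.
\item[(iii)] For each prior $\pi$, there is a subsequence along which the processes $w_n^\eps(p_t,V^\eps(p_t))$ converge weakly in $L^2(\Q_\pi)$ to processes $w_n$ with values in $[0,1]$.
At $p_t$, $\Q_\pi$-almost everywhere,
\begin{equation}\label{eq:drift}
0\le\G V_n\le r_n\big[(1-w_n)\,B_K(V_n,g_n)+w_n\,B_{K-1}(V_n,g_n)\big],
\end{equation}
and the second inequality is an equality where $V_n>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eps'\le\eps$ and $K'\ge K$, and write $V'=V^{\eps'}[K']$.
The fixed-point equation for $V'$ holds for every value of the resolvent parameter, including the one used in the operator $\Gamma$ for $(\eps,K)$.
The last two properties of $\beta_n^\eps$ then give $\Gamma V'\le V'$.
As $V'\ge\underline v^\eps$, induction yields $\Gamma^i\underline v^\eps\le V'$ for all $i$, so $V^\eps[K]\le V'$.
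This proves monotone convergence, the bounds, and (i).

At a degenerate belief $p$ is constant, and all iterates equal $\underline v^\eps$.
Under the hypothesis of (ii), the iterates for $K$ and $K'$ agree on $H$ by induction.

The processes $V_n^\eps(p_t)-\int_0^t\beta_n^\eps(p_u,V^\eps(p_u))\,du$ are martingales.
So $0\le P_tV_n-V_n\le2r_nMt$, and $\G V_n$ is bounded.
With $c=1+2r_nM$, the function $V_n+c$ is the increasing limit of $U_1(V_n^\eps-\beta_n^\eps(\cdot,V^\eps)+c)$, and the argument of $U_1$ is non-negative.
Hence $V_n(p_t)$ is right-continuous.

Fix a prior.
Choose a subsequence along which all the bounded progressive processes $w_n^\eps(p_t,V^\eps(p_t))$ and $\beta_n^\eps(p_t,V^\eps(p_t))$ converge weakly, to progressive processes $w_n$ and $\beta_n$.
Passing to the limit in the martingale identity shows that $V_n(p_t)-\int_0^t\beta_{n,u}\,du$ is a martingale.
By \eqref{eq:diff}, $\beta_{n,t}=\G V_n(p_t)$ almost everywhere.
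As the prior was arbitrary, $V_n\in\D$.

Finally, $B_q(V_n^\eps,g_n)\to B_q(V_n,g_n)$ pointwise and boundedly for each $q$.
We also have $B^\eps_{K-1}(V_n^\eps,g_n)\le B_{K-1}(V_n^\eps,g_n)$, with equality for all small $\eps$ wherever $V_n>0$.
Taking weak limits in the definition of $\beta_n^\eps$ gives (iii).
\end{proof}

\subsubsection*{A Consistent Number of Experimenters}

\begin{lemma}\label{lem:fix}
There is a function $V^*:\Delta\to\R_+^N$ with the following property.
For every belief, there are an absorbing set $H$ containing it and a Borel function $K:\Delta\to\{1,\ldots,N\}$ such that $V^*=V[K]$ and $K=\Phi(V[K])$ on $H$.
\end{lemma}

\begin{proof}
The map $\Psi(K)=\Phi(V[K])$ takes Borel functions to Borel functions, and it is monotone by Lemma \ref{lem:V}(i).
For countable ordinals $\gamma$, define $K^0\equiv1$, $K^{\gamma+1}=\Psi(K^\gamma)$, and $K^\gamma=\sup_{\gamma'<\gamma}K^{\gamma'}$ at limit ordinals.
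By transfinite induction, each $K^\gamma$ is Borel and satisfies $K^\gamma\le\Psi(K^\gamma)$.
The family is thus non-decreasing.
Put $V^*=\sup_\gamma V[K^\gamma]$.

Fix $\pi$.
The real numbers $U_1K^\gamma(\pi)$ cannot increase strictly at uncountably many steps.
So there is a $\gamma$ for which $C=\{K^{\gamma+1}\ne K^\gamma\}$ satisfies $U_1\mathbf 1_C(\pi)=0$.
The set $H=\{U_1\mathbf 1_C=0\}$ is absorbing and contains $\pi$.
Let $K=K^{\gamma+1}$.

We claim that $K^{\gamma'}=K$ everywhere on $H$ for all $\gamma'\ge\gamma+1$.
If this holds for $\gamma'$, then $K^{\gamma'}=K^\gamma$ a.e.\ on $H$.
By Lemma \ref{lem:V}(ii), $V[K^{\gamma'}]=V[K^\gamma]$ on $H$.
As $H$ is absorbing, the generators of these two functions also agree on $H$.
Hence $K^{\gamma'+1}=\Psi(K^\gamma)=K$ on $H$.
The claim passes to limit ordinals, and so holds for all $\gamma'\ge\gamma+1$.
It implies $\Psi(K)=K$ on $H$ and, again by Lemma \ref{lem:V}(ii), $V^*=V[K]$ on $H$.
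\end{proof}

\subsubsection*{Purity of the Limiting Actions}

\begin{lemma}\label{lem:pure}
Let $V=V[K]$, and suppose that $K=\Phi(V)$ on an absorbing set $H$.
Then the following holds a.e.\ on $H$.
If $V=0$, then $\G V_n+r_ng_n\le0$ for all $n$.
If $V\ne0$, there is a set $W$ of exactly $K$ players such that
\begin{align*}
I_n&>K-1,& K\,\G V_n&=r_n(V_n-g_n),& \G V_n+r_ng_n&>0&&\text{for }n\in W,\\
I_n&\le K,& K\,\G V_n&=r_nV_n,& \G V_n+r_ng_n&\le0&&\text{for }n\notin W,
\end{align*}
and no player outside $W$ has a higher score than a member of $W$.
In this case $K$ satisfies \eqref{eq:K}.
\end{lemma}

\begin{proof}
Fix a prior in $H$, and take the weak limits $w_n$ of Lemma \ref{lem:V}(iii).
Write $w_n^\eps$ for $w_n^\eps(p_t,V^\eps(p_t))$.
By Fatou's lemma, a fixed weak linear inequality holds for $(w_n)$ almost everywhere on the set where it holds for $(w_n^\eps)$ for all small $\eps$.
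We apply this to the finitely many inequalities $w_n\le0$ and $\sum_{n\in S}w_n\ge k$, with $S\subseteq\{1,\ldots,N\}$ and $k\in\{1,\ldots,N\}$.
We discard the resulting null sets and those of Lemma \ref{lem:V}(iii), and argue at a remaining point $(\omega,t)$.

If $V=0$, then \eqref{eq:drift} gives $\G V_n\le r_nB_0(0,g_n)=-r_ng_n$.
So suppose that $J=\{n:V_n>0\}$ is non-empty.
These are the players with a positive score.
Outside a further null set, scores have two properties.
\begin{itemize}
\item[(a)] For $n\in J$, the score $R_n$ is continuous in $v_n$ at $V_n$.
\item[(b)] If two players in $J$ have the same score, it is an integer or infinite, and every player with at least this score has an incentive at least as large as this score.
\end{itemize}
Property (a) is clear if $g_n<0$, and if $g_n\ge0$ the score is infinite near $V_n$.
For (b), consider a tie at a finite score between $m\ne n$ in $J$.
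Then $g_m<0$ and $g_n<0$.
The belief is non-degenerate, since otherwise $V_n=g_n^+=0$.
If $m\,d(I_m)\ne n\,d(I_n)$, the tie means that
$$\xi=\frac{I_n-I_m}{m\,d(I_m)-n\,d(I_n)} .$$
The right-hand side is a locally Lipschitz function of $(V_m,V_n,g_m,g_n)$ on the open set where $g_m,g_n<0$ and the denominator is non-zero.
By Lemma \ref{lem:rough}, this case is negligible.
If $m\,d(I_m)=n\,d(I_n)$, the tie gives $I_m=I_n$ and hence $d(I_n)=0$.
The common score is then an integer, and (b) follows because the map from incentives to scores is strictly increasing and fixes the integers.

\emph{Step 1: At least $K$ players have $I_n>K-1$, and $\sum_{n\in J}w_n\ge K$.}
For $K=1$, the first claim says that $J\neq\emptyset$.
For $K\ge2$, at least $K$ players are eager at level $K-1$.
A player with $V_n+(K-1)g_n=0$ is not among them, because \eqref{eq:drift} and \eqref{eq:sign} give
$\G V_n+r_ng_n\le r_n[B_{K-1}(V_n,g_n)+g_n]=0$.
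So they all have $I_n>K-1$, and in particular $|J|\ge K$.

As $V^\eps\uparrow V$, the players with a positive score at $V^\eps$ are exactly those in $J$ when $\eps$ is small.
At least $K$ of them then have $V^\eps\in A_n$.
Thus $\sum_{n\in J}w_n^\eps\ge K$ for small $\eps$, and the inequality passes to the limit.

\emph{Step 2: A player $n\in J$ who is outscored by $K$ or more players has $w_n=0$.}
Those who outscore her belong to $J$.
By (a), a neighbourhood of $V$ is disjoint from $A_n$.
Hence $w_n^\eps=0$ for small $\eps$, and $w_n=0$.
The same reasoning yields a third property.
\begin{itemize}
\item[(c)] For $n\notin J$, $\G V_n=0$.
\end{itemize}
If $g_n=0$, this is immediate from \eqref{eq:drift}.
If $g_n<0$, the player's score is continuous in $v_n$, and she is outscored by the $|J|\ge K$ players in $J$.
So $w_n=0$, and $0\le\G V_n\le r_nB_K(0,g_n)=0$.

\emph{Step 3: The set $W=\{n\in J:w_n>0\}$ has exactly $K$ members, each with $w_n=1$.}
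By Steps 1 and 2, every member of $W$ has a score above $K-1$, and hence $I_n>K-1$.
Suppose that $|W|>K$.
A lowest-scoring member of $W$ is outscored by fewer than $K$ players, so she ties with another member.
By (b), her score is at least $K$, and all members of $W$ have $I_n\ge K$.

Those with $I_n>K$ are eager at level $K$.
Those with $I_n=K$ have $g_n<0$ and $V_n+Kg_n=0$.
For them, \eqref{eq:sign} and equality in \eqref{eq:drift} give
$$\G V_n+r_ng_n=r_nw_n\,\frac{V_n+(K-1)g_n}{K}=\frac{r_nw_n|g_n|}{K}>0,$$
so they too are eager at level $K$.
Then $\Phi(V)\ge K+1$, a contradiction.
Thus $|W|\le K$.
Together with $\sum_{n\in J}w_n\ge K$ and $w_n\le1$, this proves the claim.

\emph{Step 4: No player outside $W$ outscores a member of $W$, or has $I_n>K$.}
Suppose that $R_n>R_m$ with $m\in W$.
Then $n\in J$, and by Step 2, fewer than $K$ players score above $R_m$ at $V$.
By (a), player $n$'s score at $V^\eps$ exceeds $R_m$ for small $\eps$.
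Anyone who outscores her at $V^\eps$ then scores above $R_m$ at $V$, because $V^\eps\le V$.
So $V^\eps\in A_n$ for small $\eps$, which gives $w_n=1$ and $n\in W$.

If a player outside $W$ had $I_n>K$, all members of $W$ would therefore have incentives above $K$ as well.
Then $K+1$ players would be eager at level $K$, contradicting $\Phi(V)=K$.

\emph{Step 5: The equations.}
For $n\in W$, we have $\G V_n=r_nB_{K-1}(V_n,g_n)$ and $V_n+(K-1)g_n>0$.
For $n\in J\setminus W$, we have $\G V_n=r_nB_K(V_n,g_n)$ and $V_n+Kg_n\le0$.
In both cases \eqref{eq:sign} gives the stated equation and inequality.
For $n\notin J$, they follow from (c) and $g_n\le V_n=0$.
Finally, at least $K$ players have $I_n>K-1$ and at most $K$ have $I_n>K$, so $K$ satisfies \eqref{eq:K}.
\end{proof}

\section*{References}
\begingroup
\parindent0pt \parskip0.6ex
\newcommand{\refitem}{\par\hangindent=2em\hangafter=1 }

\refitem {\sc Blumenthal, R.M. and R.K.\ Getoor} (1968): {\it Markov Processes and Potential Theory}. New York: Academic Press.

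\refitem {\sc Bolton, P. and C.\ Harris} (1999): ``Strategic Experimentation,'' {\it Econometrica}, {\bf 67}, 349--374.

\refitem {\sc Bolton, P. and C.\ Harris} (2000): ``Strategic Experimentation: the Undiscounted Case,'' in P.J.\ Hammond and G.D.\ Myles (eds.), {\it Incentives, Organizations and Public Economics}, pp.\ 53--68, Oxford: Oxford University Press.

\refitem {\sc Das, K., N.\ Klein and K.\ Schmid} (2020): ``Strategic Experimentation with Asymmetric Players,'' {\it Economic Theory}, {\bf 69}, 1147--1175.

\refitem {\sc El Karoui, N., C.\ Kapoudjian, E.\ Pardoux, S.\ Peng and M.C.\ Quenez} (1997): ``Reflected Solutions of Backward SDE's, and Related Obstacle Problems for PDE's,'' {\it Annals of Probability}, {\bf 25}, 702--737.

\refitem {\sc Escauriaza, L., D.C.\ Schwarz and H.\ Xing} (2022): ``Radner Equilibrium and Systems of Quadratic BSDEs with Discontinuous Generators,'' {\it Annals of Applied Probability}, {\bf 32}; arXiv:2008.03500.

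\refitem {\sc Filippov, A.F.} (1988): {\it Differential Equations with Discontinuous Righthand Sides}. Dordrecht: Kluwer.

\refitem {\sc Hamad\`{e}ne, S. and R.\ Mu} (2014): ``On the Bang-Bang Type Nash Equilibrium Point for Markovian Nonzero-Sum Stochastic Differential Game,'' arXiv:1412.1214.

\refitem {\sc H\"{o}rner, J., N.\ Klein and S.\ Rady} (2022): ``Overcoming Free-Riding in Bandit Games,'' {\it Review of Economic Studies}, {\bf 89}, 1948--1992.

\refitem {\sc H\"{o}rner, J. and A.\ Skrzypacz} (2017): ``Learning, Experimentation and Information Design,'' in B.\ Honor\'{e} et al.\ (eds.), {\it Advances in Economics and Econometrics: Eleventh World Congress}, pp.\ 63--98, Cambridge: Cambridge University Press.

\refitem {\sc It\^{o}, K. and H.P.\ McKean} (1965): {\it Diffusion Processes and Their Sample Paths}. Berlin: Springer.

\refitem {\sc Jarn\'{\i}k, V.} (1934): ``Sur les nombres d\'{e}riv\'{e}s approximatifs,'' {\it Fundamenta Mathematicae}, {\bf 22}, 4--16.

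\refitem {\sc Keller, G. and S.\ Rady} (2010): ``Strategic Experimentation with Poisson Bandits,'' {\it Theoretical Economics}, {\bf 5}, 275--311.

\refitem {\sc Keller, G. and S.\ Rady} (2015): ``Breakdowns,'' {\it Theoretical Economics}, {\bf 10}, 175--202.

\refitem {\sc Keller, G. and S.\ Rady} (2020): ``Undiscounted Bandit Games,'' {\it Games and Economic Behavior}, {\bf 124}, 43--61; arXiv:1909.13323.

\refitem {\sc Keller, G., S.\ Rady and M.\ Cripps} (2005): ``Strategic Experimentation with Exponential Bandits,'' {\it Econometrica}, {\bf 73}, 39--68.

\refitem {\sc Klimsiak, T.} (2019): ``Systems of Quasi-Variational Inequalities Related to the Switching Problem,'' {\it Stochastic Processes and their Applications}, {\bf 129}; arXiv:1609.02221.

\refitem {\sc Levy, Y.J. and A.\ McLennan} (2015): ``Corrigendum to `Discounted Stochastic Games with No Stationary Nash Equilibrium: Two Examples','' {\it Econometrica}, {\bf 83}, 1237--1252.

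\refitem {\sc Li, S.} (2023): ``Strategic Exploration for Innovation,'' arXiv:2108.07218.

\refitem {\sc Tarski, A.} (1955): ``A Lattice-Theoretical Fixpoint Theorem and Its Applications,'' {\it Pacific Journal of Mathematics}, {\bf 5}, 285--309.
\par
\endgroup

\end{document}
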